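\documentclass[aps,pra,preprint,amsmath,amssymb,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Correlated dynamics of ultracold bosons in three dimensions without resolving the interaction range: a renormalized multi-configurational approach with error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of trapped bosons in three dimensions have to bridge the range $\sigma$ of the interaction and the much larger lengths of the trap. The multi-layer approach (ML-MCTDHB) of Bolsinger, Kr\"onke and Schmelcher does so with a finite-range potential on fine grids, at a cost which is additive in the three directions. We prove that convergence of this approach requires at least of order $\sigma^{-3}$ orbitals and $\sigma^{-1}$ basis functions per direction, however they are optimized.

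We then replace the potential by a two-body interaction which is renormalized with respect to the instantaneous orbitals. The cost remains additive, and the grids no longer need to resolve $\sigma$. If the orbitals include all one-body levels below an energy $E_c$, the low-lying $N$-body spectrum is correct to $O(1/E_c)$. The wave function is correct to $O(E_c^{-1/2}+t/E_c)$ for fixed orbitals, and we also give bounds for moving ones. At bounded coupling, the constants are polynomial in $N$ and independent of $\sigma$ and of the aspect ratio. One basis size therefore guarantees a given accuracy throughout the crossover from three dimensions to one.
\end{abstract}

\maketitle

\section{Introduction}

Ultracold bosons in elongated traps can be tuned from a three-dimensional, almost fully condensed gas to a strongly correlated one-dimensional one \cite{Olshanii,Mistakidis}. Between these limits, neither a mean-field equation nor a one-dimensional model is reliable in general. The standard tools for the dynamics in this situation are the Multi-Configurational Time-Dependent Hartree method for Bosons (MCTDHB) \cite{Alon,Lode} and its multi-layer extension ML-MCTDHB \cite{Cao2013,Cao2017}, which work with a small number of time-dependent orbitals.

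In three dimensions, these methods cannot be converged with a contact interaction \cite{Esry}. Bolsinger, Kr\"onke and Schmelcher \cite{BKS} therefore use a narrow repulsive Gaussian with the desired scattering length. Their main result is that ML-MCTDHB lowers the cost of the required fine grids from $q_1^2q_2^2q_3^2$ to $\sum_sc_sq_s^2$, where $q_s$ is the number of grid points in direction $s$. The prefactors $c_s$ depend on the number of basis functions needed for convergence, which is determined empirically. Renormalizing the interaction is considered in \cite{BKS} but set aside: with moving orbitals, it would have to be redone at every time step, and it is not clear how.

For fixed bases, several ways of accounting for the missing short-range correlations exist. They include running coupling constants \cite{Castin,Toelle}, effective interactions \cite{Christensson,Brauneis} and transcorrelated Hamiltonians \cite{Jeszenszki2020}; for a recent pair-correlated ansatz see \cite{Hryniuk}. In one dimension, a rescaled coupling constant has also been combined with optimized orbitals \cite{Ernst}. To our knowledge, the many-body convergence rates reported for these schemes rest on two-body calculations, power counting or numerical fits. Rigorous estimates are available for related one-body eigenvalue problems \cite{Dusson} and in the quasi one-dimensional limit \cite{SeiringerYin}, while the recent scheme \cite{LeHenaff} addresses large particle numbers with mean-field interactions. None of these works bounds the basis truncation error of the three-dimensional dynamics uniformly in the interaction range and the aspect ratio.

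In this work, we obtain such a bound for a renormalized version of ML-MCTDHB. We first show that a modification is necessary, since for the bare potential the number of basis functions, and hence the $c_s$, must diverge as the range shrinks (Theorem \ref{thm:lower}). We then formulate a renormalization condition for arbitrary orbitals and show that it can be evaluated at additive cost on coarse grids (Proposition \ref{prop:cost}). Our main result, Theorem \ref{thm:main}, is that the resulting two-body Hamiltonian reproduces the spectrum and the dynamics with a number of orbitals that depends neither on the range nor on the aspect ratio. The potential need not be separable, weak or purely repulsive. All results are analytical; no simulations are reported.

Section \ref{sec:2} introduces the model, the lower bound and the renormalized interaction. Section \ref{sec:3} describes the propagation scheme and its cost. The error bounds are stated and proved in section \ref{sec:4}, and we conclude in section \ref{sec:5}. The remaining proofs are collected in the appendices.

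\section{Short-range interactions in a truncated orbital basis}\label{sec:2}

After fixing the model and its parameters, we quantify how many orbitals the bare potential requires. Thereafter, we construct the interaction which replaces it.

\subsection{Set-up and length scales}

In oscillator units of the longitudinal direction, we consider $N\ge2$ bosons with
\begin{align}
H&=H_0+U+\sum_\alpha W_\alpha,\qquad H_0=\sum_{i=1}^Nh_i,\qquad U=\sum_{i=1}^Nu(\br_i),\\
h&=-\tfrac12\nabla^2+\tfrac12\left[\eta^2(x^2+y^2)+z^2\right]-\eta-\tfrac12+u_0(\br).
\end{align}
Here $\alpha=\{i,j\}$ runs over the pairs and $W_\alpha=W(\br_i-\br_j)$. The aspect ratio is $\eta\ge1$, and the trap lengths are $l_1=l_2=\eta^{-1/2}$ and $l_3=1$. Additional potentials, such as the barrier of a double well, are split into bounded parts $u_0\ge0$ and $u\ge0$, and we put $\nu=\|u\|_\infty+\|\nabla u\|_\infty$. Only $h$ will enter the renormalization. The choice $u=0$ gives the best error bound, and $u_0=0$ gives the cheapest evaluation.

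The potential $W\ne0$ is real, even, bounded and integrable, with negative part $W_-\ge0$. With $g=\int|W|$ and $\gamma=g\eta$, we assume
\begin{equation}\label{eq:assume}
\gamma\le\gamma_0,\qquad g^2\|W\|_\infty\le\kappa,\qquad \nu\le\nu_0,
\end{equation}
and, for some $\mu\ge1$ and all $\br'$,
\begin{equation}\label{eq:stable}
(N+1)\,W_-(\,\cdot-\br')\le h+\mu .
\end{equation}
None of $\gamma_0,\kappa,\nu_0$ has to be small. The main example is
\begin{equation}\label{eq:scaled}
W(\br)=\sigma^{-2}w(\br/\sigma)
\end{equation}
with a fixed profile $w$. Then $g$ and the scattering length are proportional to the range $\sigma$, and $\kappa$ does not depend on $\sigma$. For $W\ge0$, condition \eqref{eq:stable} is void, and $\gamma/2\pi$ is the one-dimensional coupling constant in Born approximation. The Gaussian used in \cite{BKS} has $g\approx0.066$ and $g^2\|W\|_\infty\approx0.54$.

Unless stated otherwise, $C$ and $c$ denote positive constants which depend only on $N,\gamma_0,\kappa,\nu_0,\mu$. We write $W=vJv$ with $v=|W|^{1/2}$, where $J=-1$ on $\{W<0\}$ and $J=1$ elsewhere. In expressions like $vf(h)v$, the operator $h$ acts on one particle of the pair. The spectral projector of $h$ onto $[0,L]$ is $1_{h\le L}$. The following bounds are proved in appendix \ref{app:one}.

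\begin{lemma}\label{lem:one}
There is an absolute constant $C_0$ such that for $\lambda\ge1$ and $0<L\le\infty$
\begin{align}
\|v\,1_{h\le L}(h+\lambda)^{-1}v\|&\le C_0\big[\gamma\lambda^{-1/2}+\min(gL^{1/2},\kappa^{1/3})\big],\label{eq:one1}\\
\|v(h+1)^{-1}(h+\lambda)^{-1}v\|&\le C_0\big(\gamma+g\lambda^{1/2}\big)/\lambda .\label{eq:one2}
\end{align}
\end{lemma}

In particular, $\|v(h+1)^{-1}v\|\le b:=1+C_0(\gamma_0+\kappa^{1/3})$. Applying \eqref{eq:one1} to $W_-$ shows that \eqref{eq:stable} holds for sufficiently shallow attractive profiles $w$ and large $\mu$. Negative scattering lengths are therefore included.

\subsection{Number of orbitals for the bare potential}

The ML-MCTDHB ansatz \cite{BKS} reads
\begin{equation}\label{eq:ansatz}
\Phi=\sum_{\vec n|N}A_{\vec n}|\vec n\rangle,\qquad
\chi_i=\sum_{j_1=1}^{m_1}\sum_{j_2=1}^{m_2}\sum_{j_3=1}^{m_3}B_{ij_1j_2j_3}\,\phi^{(1)}_{j_1}\otimes\phi^{(2)}_{j_2}\otimes\phi^{(3)}_{j_3},
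\end{equation}
where $|\vec n\rangle$ are the number states of the orthonormal orbitals $\chi_1,\dots,\chi_M$. MCTDHB corresponds to unrestricted $m_s$. Let $E_0\le E_1\le\dots$ be the bosonic eigenvalues of $H$.

\begin{theorem}\label{thm:lower}
Let $u_0=u=0$, let $W$ be of the form \eqref{eq:scaled} with $w\ge0$, and let $\gamma\le\gamma_0$. There is $c>0$, depending only on $N,w,\gamma_0$, with the following property. Suppose that $\sigma\le cl_1$ and that a normalized state \eqref{eq:ansatz} has
\[
M\le c\,l_1l_2l_3/\sigma^3\qquad\text{or}\qquad m_s\le c\,l_s/\sigma\ \text{ for some }s .
\]
Then $\langle\Phi,H\Phi\rangle-E_0\ge c\,\min(1,E_1-E_0)\,E_0$.
\end{theorem}

The proof is given in appendix \ref{app:lower}. Since the zero-point energy has been subtracted, $E_0$ is the energy due to the interaction. For small $\gamma$ one has $E_1-E_0\ge1/2$, so that the error is a fixed fraction of $E_0$.

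A grid of spacing $\sigma$ which covers the cloud has of order $l_s/\sigma$ points. Hence the condition $m_s\ll q_s$, from which ML-MCTDHB draws its efficiency, fails for a converged calculation. It is well known that a single orbital yields the Born approximation of the scattering length (see e.g.\ \cite{ESY}), and resolution estimates for oscillator bases were given in \cite{Jeszenszki2019}. Theorem \ref{thm:lower} shows that no optimization of the orbitals avoids this problem. For orientation, the potential of \cite{BKS} has the Born length $g/4\pi\approx0.0052$, whereas its scattering length is $0.0048$.

\subsection{Renormalization for arbitrary orbitals}

Let $P$ project onto finitely many orbitals in the domain of $h$. We also allow $P=1$. By $h_P$ and $K_P$ we denote the compressions of $h$ and $K=h_1+h_2$ to the ranges of $P$ and $P\otimes P$. Functions of compressed operators are extended by zero on the orthogonal complement. The exact and the truncated pair propagators are
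\[
D=(K+\mu)^{-1},\qquad D_P=(K_P+\mu)^{-1}.
\]
The inverse of a positive operator $X$ satisfies $\langle f,X^{-1}f\rangle=\sup_\psi[2\,\mathrm{Re}\langle f,\psi\rangle-\langle\psi,X\psi\rangle]$. It therefore decreases under compression, and $0\le D_P\le D$. We define
\begin{equation}\label{eq:G}
T=v\,(J+vDv)^{-1}v,\qquad G[P]=v\,\big[J+v(D-D_P)v\big]^{-1}v .
\end{equation}
Here $T$ is the $T$-matrix of two trapped atoms at the energy $-\mu$, and $G[P]$ sums the repeated collisions which the orbitals cannot describe. The inverses exist by \eqref{eq:stable} and the next lemma.

\begin{lemma}\label{lem:sign}
Let $Y\ge0$ be bounded, and let its compression to the subspace $J=-1$ be at most $1/2$. Then $\|(J+Y)^{-1}\|\le2$. The same holds for the compression of $J+Y$ by any projector commuting with $J$.
\end{lemma}
\begin{proof}
Write $\xi=\xi_++\xi_-$ with $J\xi_\pm=\pm\xi_\pm$. Then
\[
\mathrm{Re}\langle J\xi,(J+Y)\xi\rangle=\|\xi\|^2+\langle\xi_+,Y\xi_+\rangle-\langle\xi_-,Y\xi_-\rangle\ge\tfrac12\|\xi\|^2 .
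\]
Both claims follow, since the operators are self-adjoint.
\end{proof}

The resolvent identity gives $G[P]=T+TD_PG[P]$. For the compressions $G_P$ and $T_P$ to the range of $P\otimes P$, which are $M^2\times M^2$ matrices, this implies $(1-T_PD_P)(1+G_PD_P)=1$ and
\begin{equation}\label{eq:small}
G_P=(1-T_PD_P)^{-1}T_P,\qquad G[P]\,(P\otimes P)=T\,(P\otimes P)(1+D_PG_P).
\end{equation}
The first equation is the renormalization condition: the truncated problem with interaction $G_P$ has the exact $T$-matrix elements. It is formulated entirely in the laboratory frame, and $T$ does not depend on the orbitals.

If $P$ commutes with $h$, then $G[P]$ is the reaction matrix of Brueckner, Bethe and Goldstone \cite{Brueckner}, and \eqref{eq:small} is akin to the formula of Tsai and Kuo \cite{Tsai}. The operator $D-D_P$, which provides the extension to arbitrary $P$, is known in numerical analysis as the fine-scale Green's function \cite{Hughes}.

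\section{Computational approach: renormalized ML-MCTDHB}\label{sec:3}

We now insert $G[P]$ into the equations of motion and show that the additive scaling of \cite{BKS} is retained.

\subsection{Equations of motion}

With $\hat P=P^{\otimes N}$, the renormalized Hamiltonian is
\begin{equation}
H_P=\hat P\Big(H_0+U+\sum_\alpha G[P]_\alpha\Big)\hat P .
\end{equation}
It is Hermitian, contains only one- and two-body terms, and equals $H$ for $P=1$. To propagate the ansatz \eqref{eq:ansatz}, we impose the Dirac--Frenkel condition with $W$ replaced by $G[P(t)]$, where $P(t)$ projects onto the current orbitals. Variation of the $A_{\vec n}$ gives
\begin{equation}\label{eq:eom}
i\hat P(t)\,\dot\Phi=H_{P(t)}\Phi ,
\end{equation}
which conserves the norm. The equations for the lower layers keep their structure. By \eqref{eq:small}, their mean fields are those of the fixed operator $T$, with the two-body density matrix multiplied by the small matrix $1+D_PG_P$. Some orbitals may be kept fixed by excluding them from the variation. Our error bounds use only \eqref{eq:eom}, so they do not depend on how the orbital equations are regularized.

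\subsection{Computational effort}

As the primitive basis, we take the lowest $q_s$ oscillator functions in direction $s$, or the equivalent discrete variable representation. Let $E_g\ge1$ be an upper bound for $h$ on this basis.

\begin{proposition}\label{prop:cost}
Let $u_0=0$, $|W(\br)|\le w_0\sigma^{-2}e^{-\br^2/\sigma^2}$ and $\sigma\eta\le w_0$. Suppose that $\sigma^2(E_g+\eta)$ is below a small absolute constant. For $0<\delta<1/2$ put $\ell=\ln(E_g/\delta)$. On the primitive basis, $T$ agrees up to $\delta$ in operator norm with a sum of $O(\ell^8)$ products $T^{(1)}\otimes T^{(2)}\otimes T^{(3)}$, where $T^{(s)}$ acts on the $s$-th coordinates of the two particles. All matrix elements and mean fields of one factor $T^{(s)}$ cost $O(\ell\,m_s^3q_s^2)$ operations. The constants may depend on $w_0$, but not on $\sigma$ or $\eta$.
\end{proposition}

The construction is given in appendix \ref{app:sop}. The grid-dependent cost thus has the form $\sum_sc_sq_s^2$, as in \cite{BKS}, but now on grids which are coarse on the scale $\sigma$, and without separability of $W$. The scale $\sigma$ is resolved once, before the propagation, in a one-particle problem for the relative coordinate. Solving \eqref{eq:small} takes $O(M^6)$ further operations. Since $\|G_PD_P\|\le CE_g^{1/2}$ by Lemmas \ref{lem:one} and \ref{lem:sign}, an error $\delta\le c/E_g$ in $T$ changes $G_P$ by at most $CE_g\delta$. It can be made negligible at polylogarithmic cost, and we disregard it below.

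\section{Convergence in the dimensional crossover}\label{sec:4}

We first state the error bounds and compare them with Theorem \ref{thm:lower}. Sections \ref{sec:4B}--\ref{sec:4E} contain the proof. Its idea is to compare both the exact and the renormalized problem with a third one, which contains only the lowest one-body levels. Section \ref{sec:4F} adds a bound for unrestricted orbitals.

\subsection{Error bounds}

For $1\le E_c\le E_g\le\infty$ with $E_c$ finite, we call $P_c=1_{h<E_c}$ the \emph{core}. We say that $P$ is \emph{admissible} if $P_c\le P\le1_{h\le E_g}$. The accuracy will be measured by
\begin{equation}\label{eq:eps}
\eps=\gamma\vartheta+\frac{\nu^2}{E_c}\le\frac{\gamma_0+\nu_0^2}{E_c},\qquad
\vartheta=\frac{\min\big(1,\gamma+gE_g^{1/2}\big)}{E_c}.
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assume} and \eqref{eq:stable}, and let $E\ge0$. There is a constant $C$, bounded by a polynomial in $N,E,\gamma_0,\kappa,\nu_0,\mu$, such that the following holds for $E_c\ge C$. Let $\Psi(t)=e^{-itH}\Psi(0)$ be a normalized bosonic state in the spectral subspace $H\le E$, and let $t\ge0$.

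(a) For admissible $P$, the bosonic eigenvalues $E_n^P$ of $H_P$ satisfy $|E_n^P-E_n|\le C\eps$ whenever $\min(E_n,E_n^P)\le E$.

(b) For fixed admissible $P$,
\[
\big\|\Psi(t)-e^{-itH_P}\hat P\Psi(0)\big\|\le C\big(\eps^{1/2}+t\eps\big).
\]

(c) Let $P(t)$ be admissible at all times, and let $\Phi(t)=\hat P(t)\Phi(t)$ be a normalized, absolutely continuous solution of \eqref{eq:eom}. Then
\[
\|\Psi(t)-\Phi(t)\|^2\le\|\Psi(0)-\Phi(0)\|^2+C\eps^{1/2}\int_0^t\big(1+\|\dot\Phi\|\big)\,dt' .
\]

(d) Let $u=0$ and let $E_c$ be an eigenvalue of $h$. For a suitable $1\le\lambda\le C$ and every operator $S'$ on the bosonic space whose range lies in that of $P_c^{\otimes N}$,
\[
\|(H+\lambda)^{-1}-(H_{P_c}+\lambda)^{-1}\|\le C\,\|(H+\lambda)^{-1}-S'\| .
\]
\end{theorem}

The core contains at most $(E_c+1)(E_c/\eta+1)^2$ orbitals. The number of orbitals needed in (b) is therefore polynomial in $N$, $E$, $t$ and the inverse error, uniformly in $\sigma$ and $\eta$. Since (a) is uniform in $P$, minimizing over the orbitals outside the core cannot push the energy below $E_0-C\eps$. Part (d) says that no effective Hamiltonian on the core, even one with $N$-body forces, approximates the resolvent better by more than a constant factor.

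Part (c) involves the speed of the wave function, not that of the orbitals, so that no inverse natural population appears. The speed is known during a run, and it can also be capped in advance. Indeed, if the orbitals are frozen once $\|\dot\Phi\|$ reaches a preset value, it drops to $\|H_P\Phi\|$ and stays constant. The proof of (b) provides an initial state within $C\eps^{1/2}$ of $\Psi(0)$ which has $\|H_P\Phi(0)\|\le C$.

Two limits illustrate the gain over the bare potential in the setting of Theorem \ref{thm:lower}.
\begin{itemize}
\item For $\sigma\to0$ at fixed $\eta$, the bare potential needs $M\gtrsim\sigma^{-3}$ for a small relative error in $E_0$. With a fixed core we have $\eps=O(\sigma^2)$. The relative error is then $O(\sigma)$, and so is the error of the wave function up to times of order $1/\sigma$, on which the interaction acts.
\item For $\eta\to\infty$ at fixed small $\gamma$, the bare potential needs $M\gtrsim\eta^2$. The renormalized one gives the error $O(1/M)$ with $m_1=m_2=1$, for $C\le M\le\eta$.
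\end{itemize}

\subsection{Resolvent formula}\label{sec:4B}

For $\lambda\ge N\mu$, let $R_P^0$, $R_P$ and $S_P$ be the inverses of the compressions of $H_0+\lambda$, $H_P-U+\lambda$ and $H_P+\lambda$ to the range of $\hat P$. The index $c$ stands for $P=P_c$, and we write $R=R_1$ and $S=S_1$. We estimate these operators on the unsymmetrized space. They commute with permutations, so that all bounds restrict to bosons.

Let $\bv F=(v_\alpha F)_\alpha$, and define the following matrix of operators, indexed by the pairs:
\begin{equation}
B_P=J+\bv R_P^0\bv^*+\mathrm{diag}\big[v_\alpha(D-D_P)_\alpha v_\alpha\big].
\end{equation}
By \eqref{eq:stable}, $\sum_\alpha W_{-,\alpha}\le\frac{N-1}{2(N+1)}(H_0+\lambda)$. On the subspace $J=-1$, the last two terms of $B_P$ are thus bounded by $\frac{N-1}{2(N+1)}+\frac1{N+1}=\frac12$, and Lemma \ref{lem:sign} gives $\|B_P^{-1}\|\le2$. The Woodbury identity yields
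\begin{equation}\label{eq:KK}
R_P=R_P^0-R_P^0\bv^*B_P^{-1}\bv R_P^0 .
\end{equation}
For $P=1$ this is the Konno--Kuroda formula, a standard tool for zero-range limits (see e.g.\ \cite{Griesemer}).

As \eqref{eq:KK} holds for every $\lambda\ge N\mu$, the compression of $H_P-U$ has no spectrum in $(-\infty,-N\mu]$, and $R_P\ge0$. Using $U\ge0$ and $\|v_\alpha(R_P^0)^{1/2}\|^2\le b$, we obtain
\begin{equation}\label{eq:form}
0\le S_P\le R_P\le CR_P^0 .
\end{equation}
With $\|F\|_1^2=\langle F,(H_0+\lambda)F\rangle$, it follows that $\|S_PF\|_1\le C\|F\|$.

\subsection{Energy of the spectators}

The renormalization treats a colliding pair as if the other particles, the spectators, were absent. To control this error we need a bound on their energy
\[
\Lambda_\alpha=\lambda+\sum_{k\notin\alpha}h_k,\qquad\Lambda=\mathrm{diag}\,\Lambda_\alpha ,
\]
during a collision. Let $\cK$ be the space of families $\xi=(\xi_\alpha)$ such that in $\xi_\alpha$ all particles $k\notin\alpha$ are in the core. It reduces $B_c$, and $\Lambda$ is bounded on it.

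\begin{lemma}\label{lem:spec}
One can choose $N\mu\le\lambda\le C$ such that $\|\Lambda^{1/2}B_c^{-1}f\|\le C\|\Lambda^{1/2}f\|$ for all $E_c$ and all $f\in\cK$.
\end{lemma}

\begin{proof}
Put $b_0=\|v1_{h\le L}(h+\lambda)^{-1}v\|$. By \eqref{eq:one1}, we can choose $\lambda\le C$ and $L=c/g^2$ such that $\binom N2(bb_0)^{1/2}\le1/4$. Let $\pi=1_{\Lambda\le L}$, and split $B_c=B^d+O$ into its diagonal and off-diagonal parts. The part $B^d$ commutes with $\Lambda$, and $\|(B^d)^{-1}\|\le2$ by Lemma \ref{lem:sign}. We claim that
\begin{equation}\label{eq:O}
\|\Lambda^{1/2}O\pi\Lambda^{-1/2}\|\le\tfrac14,\qquad\|O\pi\|\le\tfrac14,\qquad\|\Lambda^{1/2}O\|\le CL^{1/2}.
\end{equation}
For the block $O_{\beta\alpha}=v_\beta R_c^0v_\alpha$, pick a particle $k\in\beta\setminus\alpha$. The operator $e_k=1_{h_k\le L}(h_k+\lambda)^{-1/2}$ commutes with $v_\alpha$ and $R_c^0$, and $\Lambda_\beta$ commutes with $v_\beta$. Hence
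\[
\Lambda_\beta^{1/2}O_{\beta\alpha}\pi_\alpha=\big[v_\beta e_k\big]\big[\Lambda_\beta R_c^0\big]^{1/2}\big[(R_c^0)^{1/2}v_\alpha\big](h_k+\lambda)^{1/2}\pi_\alpha .
\]
The first three factors have norms at most $b_0^{1/2}$, $1$ and $b^{1/2}$, and $h_k+\lambda\le\Lambda_\alpha$. This proves the first bound. The second follows from $\|v_\beta1_{h_k\le L}(R_c^0)^{1/2}\|\le b_0^{1/2}$. For the third, we use $\|\Lambda_\beta^{1/2}O_{\beta\alpha}\|\le\|v\|_\infty b^{1/2}$ and $\|v\|_\infty^2\le\kappa/g^2\le CL$.

Now let $B_c\xi=f$ and put
\[
x=\|\Lambda^{1/2}\pi\xi\|,\qquad y=L^{1/2}\|(1-\pi)\xi\|,\qquad z=\|\Lambda^{1/2}f\| .
\]
We apply $1-\pi$ to the equation and invert $(1-\pi)B_c(1-\pi)$ by Lemma \ref{lem:sign}. This gives $y\le2(z+x/4)$. Next we apply $\Lambda^{1/2}\pi$ and invert $B^d$. Since $\|\Lambda^{1/2}\pi O\|\le L^{1/2}/4$, this gives $x\le2(z+x/4+y/4)$. Consequently $x\le12z$ and $y\le8z$. Finally, $\xi=(B^d)^{-1}(f-O\xi)$ and \eqref{eq:O} imply $\|\Lambda^{1/2}\xi\|\le2(z+x/4+Cy)\le Cz$.
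\end{proof}

The operator $O$ itself need not be small, so that a Born or multiple-scattering series would not suffice here. From now on, $\lambda$ is fixed as in Lemma \ref{lem:spec}.

\subsection{Comparison with the core}

Let $\cP=P_c^{\otimes N}$, $\cQ=1-\cP$ and $n(F)=\min(\|F\|,\gamma^{1/2}\|F\|_1)$.

\begin{lemma}\label{lem:blocks}
Let $P$ be admissible or $P=1$. For $F,F'$ in the range of $\cP$,
\begin{equation}\label{eq:PP}
|\langle F',(R_P-R_c)F\rangle|\le C\vartheta\,n(F')\,n(F).
\end{equation}
Moreover, $\|\cQ R_P\cP\|\le C(\gamma\vartheta)^{1/2}$ and $\|\cQ R_P\cQ\|\le C/E_c$.
\end{lemma}

\begin{proof}
The core commutes with $h_P$, and $h_P\ge E_c$ on the range of $P-P_c$. Thus $R_P^0=R_c^0+\cQ R_P^0$ and $\|\cQ R_P^0\|\le1/E_c$. Likewise $D_P=D_c+Q_\alpha D_P$, where $Q_\alpha=1-P_c\otimes P_c$ acts on the pair $\alpha$.

For $i\in\alpha$, both $\cQ(R_P^0)^2$ and $Q_\alpha D_P^2$ are at most $2(h_{P,i}+1)^{-1}(h_{P,i}+E_c)^{-1}$. For admissible $P$, this is at most $2E_c^{-1}1_{h_i\le E_g}(h_i+1)^{-1}$, and \eqref{eq:one1} applies. For $P=1$ we use the better of \eqref{eq:one1} and \eqref{eq:one2}. In both cases,
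\begin{equation}\label{eq:tails}
\|\cQ R_P^0v_\alpha\|^2+\|Q_\alpha D_Pv_\alpha\|^2\le C\vartheta .
\end{equation}
With $p_k=[P_c(h+1)^{-1/2}]_k$ and $k\in\alpha$, Lemma \ref{lem:one} and $g\le\gamma$ also give
\begin{equation}\label{eq:corev}
\|v_\alpha p_k\|^2\le CE_c\vartheta\le C,\qquad\|v_\alpha R_c^0\|^2\le C\gamma .
\end{equation}
The bound on $\cQ R_P\cP=-\cQ R_P^0\bv^*B_P^{-1}\bv R_c^0$ follows. The bound on $\cQ R_P\cQ$ is contained in \eqref{eq:form}.

To prove \eqref{eq:PP}, put $\xi=B_c^{-1}\bv R_c^0F\in\cK$, and define $\xi'$ from $F'$ in the same way. Since $\Lambda_\alpha$ commutes with $v_\alpha$ and $\Lambda_\alpha\le H_0+\lambda$, Lemma \ref{lem:spec} and \eqref{eq:corev} give $\|\Lambda^{1/2}\xi\|\le Cn(F)$. Let
\[
\Delta=B_P-B_c=\bv\cQ R_P^0\bv^*-\mathrm{diag}\big[v_\alpha Q_\alpha D_Pv_\alpha\big].
\]
Using \eqref{eq:KK} and the resolvent identity twice, we find
\[
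\langle F',(R_P-R_c)F\rangle=\langle\xi',\Delta\xi\rangle-\langle\Delta\xi',B_P^{-1}\Delta\xi\rangle .
\]
It therefore suffices to show, block by block, that on $\cK$
\begin{equation}\label{eq:Delta}
|\langle\xi',\Delta\xi\rangle|\le C\vartheta\|\Lambda^{1/2}\xi'\|\|\Lambda^{1/2}\xi\|,\qquad\|\Delta\xi\|^2\le C\vartheta\|\Lambda^{1/2}\xi\|^2 .
\end{equation}

\emph{Diagonal blocks.} This is where the renormalization acts. With the spectators in the core, $\cQ R_P^0=Q_\alpha(K_P+\Lambda_\alpha)^{-1}$. The block is thus $-X_\alpha$ with
\[
X_\alpha=v_\alpha Q_\alpha\big[(K_P+\mu)^{-1}-(K_P+\Lambda_\alpha)^{-1}\big]v_\alpha .
\]
The bracket lies between $0$ and $\Lambda_\alpha D_P^2$, so that $0\le X_\alpha\le C\vartheta\Lambda_\alpha$ by \eqref{eq:tails}. Moreover $X_\alpha\le b$, whence $X_\alpha^2\le bX_\alpha$. This gives both bounds \eqref{eq:Delta}.

\emph{Off-diagonal blocks.} These contain the neglected many-body forces. For $\beta\ne\alpha$, pick $k\in\beta\setminus\alpha$ and $l\in\alpha\setminus\beta$. We can write $\xi_\alpha=p_k\zeta$ and $\xi_\beta'=p_l\zeta'$ with $\|\zeta\|\le\|\Lambda^{1/2}\xi\|$ and $\|\zeta'\|\le\|\Lambda^{1/2}\xi'\|$. Now $p_k$ commutes with $v_\alpha$, $p_l$ commutes with $v_\beta$, and both commute with $\cQ R_P^0$. Hence
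\begin{align*}
\Delta_{\beta\alpha}\xi_\alpha&=(v_\beta p_k)(\cQ R_P^0v_\alpha)\zeta,\\
\langle\xi_\beta',\Delta_{\beta\alpha}\xi_\alpha\rangle&=\langle\zeta',(v_\beta p_k)\,\cQ R_P^0\,(p_lv_\alpha)\zeta\rangle .
\end{align*}
By \eqref{eq:tails} and \eqref{eq:corev}, the first line has norm at most $C\vartheta^{1/2}\|\zeta\|$. The second is at most $CE_c\vartheta\,E_c^{-1}\|\zeta'\|\|\zeta\|$ in modulus. This proves \eqref{eq:Delta}.
\end{proof}

\subsection{Spectrum and dynamics}\label{sec:4E}

We can now prove Theorem \ref{thm:main}. Constants may depend on $E$ from here on. Put $[F]=\eps^{1/2}\|F\|_1+\|\cQ F\|$. We decompose $F=\cP F+\cQ F$ and apply Lemma \ref{lem:blocks} both to $P$ and to $1$. Since $\gamma\vartheta\le\eps$ and $\vartheta\le1$,
\begin{equation}\label{eq:weak}
|\langle F',(R-R_P)F\rangle|\le C[F'][F],\qquad\|(R-R_P)F\|\le C[F].
\end{equation}

To include $U$, let $\varphi$ be the ground state of the harmonic trap and $\tilde\nabla=\varphi\nabla\varphi^{-1}$. Then $h=\frac12\tilde\nabla^*\tilde\nabla+u_0$ and $[\tilde\nabla,u]=\nabla u$, so that $\|UF\|_1\le C\nu\|F\|_1$. Together with $\|\cQ F\|\le E_c^{-1/2}\|F\|_1$, this gives $[US_PF]\le C\eps^{1/2}\|F\|$, also for $P=1$. By the identity
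\[
S-S_P=(1-SU)(R-R_P)(1-US_P),
\]
the bounds \eqref{eq:weak} hold for $S-S_P$ as well.

Let $\cE$ be the spectral projector onto $H\le E$, and $\cE_P\le\hat P$ the one onto $H_P\le E+1$. We have $\cE_P=R_P(1-US_P)\cE_P(H_P+\lambda)\cE_P$. Lemma \ref{lem:blocks} then yields
\[
\|\cQ\cE_P\|\le C\eps^{1/2}+CE_c^{-1}\|\cQ\cE_P\| .
\]
For $E_c\ge2C$ the last term can be absorbed, and the same argument applies to $\cE$. In view of \eqref{eq:form}, $[F]\le C\eps^{1/2}\|F\|$ on the ranges of both projectors. For $\cE',\cE''\in\{\cE,\cE_P\}$ we conclude that
\begin{equation}\label{eq:low}
\|\cE'(S-S_P)\cE''\|\le C\eps,\qquad\|(S-S_P)\cE'\|\le C\eps^{1/2}.
\end{equation}

\emph{Proof of (a).} Suppose that $E_n\le\min(E,E_n^P)$. We use the lowest $n+1$ eigenvectors of $H$ as a trial space for $S_P$. The min-max principle and \eqref{eq:low} give
\[
0\le(E_n+\lambda)^{-1}-(E_n^P+\lambda)^{-1}\le C\eps .
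\]
For large $E_c$, the right-hand side is below $\frac12(E+\lambda)^{-1}$, and the claim follows. If $E_n^P\le\min(E,E_n)$, we exchange the roles of $H$ and $H_P$.

\emph{Proof of (b).} The operator $Y=(1-\cE_P)\cE$ satisfies
\[
Y=\big[S_PY+(1-\cE_P)(S-S_P)\cE\big](H+\lambda)\cE .
\]
Therefore $\|Y\|\le\frac{E+\lambda}{E+1+\lambda}\|Y\|+C\eps^{1/2}$, i.e.\ $\|Y\|\le C\eps^{1/2}$. The components of $\Psi(t)$ and of $e^{-itH_P}\hat P\Psi(0)$ outside the range of $\cE_P$ are thus $O(\eps^{1/2})$ at all times. For the components inside, we use
\[
\frac{d}{dt}\,e^{itH_P}\cE_P\Psi(t)=ie^{itH_P}(H_P+\lambda)\,\cE_P(S-S_P)\cE\,(H+\lambda)\Psi(t),
\]
which has norm at most $C\eps$ by \eqref{eq:low}.

\emph{Proof of (c).} Equation \eqref{eq:eom} is equivalent to $\Phi=S_{P(t)}(i\dot\Phi+\lambda\Phi)$. Hence
\[
i\frac{d}{dt}\langle\Psi,\Phi\rangle=\big\langle(S-S_{P(t)})(H+\lambda)\Psi,\;i\dot\Phi+\lambda\Phi\big\rangle .
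\]
We apply the second bound in \eqref{eq:low} and use $\|\Psi-\Phi\|^2=2-2\,\mathrm{Re}\langle\Psi,\Phi\rangle$.

\emph{Proof of (d).} For $u=0$, \eqref{eq:PP} gives $\|S-S_c\|\le C/E_c+2\|\cQ S\|$. Let $F$ be the state with all bosons in an eigenfunction of $h$ of energy $E_c$. Then $\cQ F=F$ and $\langle F,(H+\lambda)F\rangle\le CE_c$. Jensen's inequality yields $\|\cQ S\|\ge\langle F,SF\rangle\ge c/E_c$. Thus $\|S-S_c\|\le C\|\cQ S\|\le C\|S-S'\|$.

Each constant above, starting with $b$, $\lambda$ and $1/(g^2L)$, is bounded by a polynomial in the parameters and the preceding constants. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Orbitals without a core}\label{sec:4F}

If all orbitals move freely, the error can still be bounded in terms of the computed solution. We define the discarded pair amplitude and a residual by
\[
\Theta_\alpha=\big((D-D_P)G[P]\big)_\alpha\Phi,\qquad
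\Xi=(H_0+U)\Phi-i\dot\Phi+\sum_\alpha\big((K+\mu)D_PG_P\big)_\alpha\Phi .
\]
Equation \eqref{eq:eom} means $\hat P\Xi=0$. For $P=P_c$ and $u=0$ one has $\Xi=0$.

\begin{proposition}
Let $\Psi$ and $\Phi$ be as in Theorem \ref{thm:main}(c), but with arbitrary orbitals in the domain of $h$. Then
\[
\|\Psi(t)-\Phi(t)\|^2\le\|\Psi(0)-\Phi(0)\|^2+C\int_0^t\Big(\|\Xi\|+\sum_\alpha\|\Lambda_\alpha^{1/2}\Theta_\alpha\|\Big)dt' .
\]
\end{proposition}
\begin{proof}
From \eqref{eq:G} we get $W_\alpha(\Phi-\Theta_\alpha)=G[P]_\alpha\Phi$. Together with $(K+\mu)D=1$, this gives
\[
H\Phi-i\dot\Phi=\Xi+\sum_\alpha(K_\alpha+W_\alpha+\mu)\Theta_\alpha .
\]
Write $K_\alpha+W_\alpha=H-H_\alpha'$. Every interaction in $H_\alpha'$ involves a spectator of $\alpha$, so that $\pm H_\alpha'\le C\Lambda_\alpha$ by Lemma \ref{lem:one}. The claim follows from $i\frac{d}{dt}\langle\Psi,\Phi\rangle=\langle\Psi,i\dot\Phi-H\Phi\rangle$ and $\|H\Psi\|+\|\Psi\|_1\le C$.
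\end{proof}

The usual a posteriori bound \cite{Lubich} contains the discarded part of $W_\alpha\Phi$, whose norm grows like $\sigma^{-1/2}$ for smooth orbitals. It is replaced here by $\Theta_\alpha$, whose norm is at most $C\|\Phi\|_1$ for every $\sigma$.

\section{Conclusion and outlook}\label{sec:5}

With a bare short-range potential, ML-MCTDHB moves the separation of length scales from the grid to the number of orbitals, which must grow at least like the trap volume divided by $\sigma^3$. Matching the two-body $T$-matrix in the instantaneous orbital space removes this scale from both. The resulting scheme keeps the additive cost in the three directions. It converges to the exact spectrum and dynamics uniformly in the interaction range and across the crossover from three dimensions to one.

Several limitations remain. The constants have not been optimized and do not certify a particular run with four orbitals. The a priori bounds credit only the core, so they do not quantify the further gain from optimizing the other orbitals. We do not claim that the exponents in \eqref{eq:eps} are sharp in every regime. For moving orbitals, $G[P(t)]$ depends on time and the energy is not conserved exactly. The number of configurations is still $\binom{N+M-1}{N}$, and hard cores and scattering resonances lie outside our assumptions.

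A natural continuation is to implement \eqref{eq:small} and to revisit the double-well problem of \cite{BKS}. This would show how much of the tunnelling dynamics is sensitive to the difference between the Born length and the scattering length.

\appendix

\section{One-body estimates}\label{app:one}

We prove Lemma \ref{lem:one}. By Mehler's formula, the heat kernel of a one-dimensional oscillator of frequency $\omega$, without zero-point energy, is bounded on the diagonal by
\[
\big[\omega/\pi(1-e^{-2\omega\tau})\big]^{1/2}\le\big[(\omega+1/2\tau)/\pi\big]^{1/2}.
\]
The potential $u_0\ge0$ can only lower the kernel. For $E\ge1$ we use $1_{h\le E}\le e^{1-h/E}$ and obtain
\begin{equation}\label{eq:kernel}
1_{h\le E}(\br,\br)\le(\eta+E)E^{1/2}.
\end{equation}
For a fixed position of the second particle, the norm of $v1_{h\le E}v$ is bounded by its trace, and also by $\|W\|_\infty$. For all $E\ge0$, therefore,
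\[
\varrho(E):=\|v1_{h\le E}v\|\le\gamma(2+E^{1/2})+\min(gE^{3/2},\kappa g^{-2}).
\]
If $f$ decreases to zero, then $f(h)=\int1_{h\le E}\,|df(E)|$, and hence $\|vf(h)v\|\le\int\varrho\,|df|$.

For \eqref{eq:one1}, this bound equals $\int_0^L\varrho(E)(E+\lambda)^{-2}dE+\varrho(L)/(L+\lambda)$. The first term of $\varrho$ contributes $O(\gamma\lambda^{-1/2})$. The second contributes $O(gL^{1/2})$, and also $O(\kappa^{1/3})$, as one sees by splitting at $E=\kappa^{2/3}g^{-2}$.

For \eqref{eq:one2}, the bound is at most $2\int_0^\infty\varrho(E)(E+1)^{-2}(E+\lambda)^{-1}dE=O(\gamma/\lambda+g\lambda^{-1/2})$. \qed

\section{Lower bound for the bare potential}\label{app:lower}

We prove Theorem \ref{thm:lower}, with constants depending on $N,w,\gamma_0$. Note that $\gamma=\sigma\eta\int w$ and $\|\varphi\|_\infty^2=\pi^{-3/2}\eta$. Let $\Omega=\varphi^{\otimes N}$, $V=\sum_\alpha W_\alpha$, and let $\Psi>0$ be the normalized ground state of $H$.

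\emph{Size of $E_0$.} We have $E_0\le\langle\Omega,V\Omega\rangle\le C\gamma$, and $\langle\Omega,V\Omega\rangle\ge c\gamma$ because $\sigma\le l_1$. Put $\psi=\Psi/\Omega$. As all frequencies are at least one, the Gaussian logarithmic Sobolev inequality \cite{Gross} states that
\[
\int\psi^2\ln\psi\;\Omega^2\le\tfrac12\int|\nabla\psi|^2\Omega^2=\langle\Psi,H_0\Psi\rangle\le E_0 .
\]
By Jensen's inequality, $a_0=\langle\Omega,\Psi\rangle=\int e^{-\ln\psi}\Psi^2\ge e^{-E_0}$. Since $V\le C(H_0+1)$ and $H_0\ge1$ on the orthogonal complement of $\Omega$,
\[
a_0\|V^{1/2}\Omega\|\le\|V^{1/2}\Psi\|+\|V^{1/2}(\Psi-a_0\Omega)\|\le CE_0^{1/2}.
\]
Thus $c\gamma\le E_0\le C\gamma$. Moreover, $\binom N2\langle\Omega,W_{12}\Psi\rangle=\langle\Omega,H\Psi\rangle=a_0E_0\ge c\gamma$.

\emph{Short-range structure of $\Psi$.} Let $k(\br)=k_0(|\br|/\rho\sigma)$, where $0\le k_0\le1$ is smooth, equals $1$ on $[0,1]$ and vanishes beyond $2$. Put $Z=k(\br_1-\br_2)\Omega$. By the Cauchy--Schwarz inequality,
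\[
\langle\Omega-Z,W_{12}\Psi\rangle\le C\gamma\Big(\int_{|\br|>\rho}w\Big)^{1/2}.
\]
We fix $\rho$ so large that $\langle Z,W_{12}\Psi\rangle\ge c\gamma$. Let $Y=\tilde\nabla_1Z=\Omega\,\nabla k(\br_1-\br_2)$. By symmetry, $\langle Z,H_0\Psi\rangle=\langle Y,\tilde\nabla_1\Psi\rangle$. The eigenvalue equation and the positivity of $Z$, $\Psi$ and $W$ give
\begin{equation}\label{eq:cusp}
-\langle Y,\tilde\nabla_1\Psi\rangle=\langle Z,V\Psi\rangle-E_0\langle Z,\Psi\rangle\ge c\gamma-C\gamma\|Z\|\ge c'\gamma ,
\end{equation}
since $\|Z\|^2\le C\eta\sigma^3$ is small for $\sigma\le cl_1$.

\emph{Few orbitals miss this structure.} Let $\Pi$ act on particle $2$ as the projector onto the $M$ orbitals. The marginal density of $|Y|^2$ in $\br_1$ is at most $C\gamma\varphi(\br_1)^2$, and $Y$ vanishes for $|\br_1-\br_2|>2\rho\sigma$. For a normalized orbital $\chi$, the Cauchy--Schwarz inequality in $\br_2$ therefore yields
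\[
\Big\|\int\chi^*(\br_2)Y\,d\br_2\Big\|^2\le C\gamma\iint_{|\br_1-\br_2|\le2\rho\sigma}\varphi(\br_1)^2|\chi(\br_2)|^2\le\frac{C\gamma\sigma^3}{l_1l_2l_3}.
\]
Hence $\|\Pi Y\|^2\le C\gamma\theta$ with $\theta=M\sigma^3/(l_1l_2l_3)$. If instead $\Pi$ projects the $s$-th coordinate of particle $2$ onto the $\phi_j^{(s)}$, the same argument in this coordinate gives the bound with $\theta=m_s\sigma/l_s$. In both cases $\Pi\Phi=\Phi$, and $\Pi$ commutes with $\tilde\nabla_1$.

We have $\|Y\|^2\le C\gamma$ and $\|\tilde\nabla_1\Psi\|^2\le2E_0\le C\gamma$. For small $\theta$, \eqref{eq:cusp} thus implies $\|(1-\Pi)\tilde\nabla_1\Psi\|^2\ge c\gamma$. We may assume that $\Phi$ has finite energy, and write $\Phi=a\Psi+X$ with $X\perp\Psi$. Then $(1-\Pi)\tilde\nabla_1X=-a(1-\Pi)\tilde\nabla_1\Psi$, so that $\langle X,HX\rangle\ge c|a|^2\gamma$. Finally,
\[
\langle\Phi,H\Phi\rangle-E_0=\langle X,(H-E_0)X\rangle\ge(E_1-E_0)\max\Big(1-|a|^2,\ \frac{\langle X,HX\rangle}{E_1}\Big).
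\]
Distinguishing the cases $|a|^2\le1/2$ and $|a|^2>1/2$, and using $E_0\le C\gamma\le C$, we obtain the claim. \qed

\section{Product representation of the $T$-matrix}\label{app:sop}

We prove Proposition \ref{prop:cost}. For $u_0=0$ we have $K=K_{\rm cm}+K_{\rm rel}$, where both parts are oscillators without zero-point energy. Pairs of primitive functions lie in the spectral subspace $K\le2E_g$, on which $\|v\|^2\le CE_g$.

\emph{Separating the centre of mass.} The operators $x=K_{\rm cm}$ and $y=K_{\rm rel}+W+\mu$ commute, and
\[
(J+vDv)^{-1}=J-Jv(x+y)^{-1}vJ .
\]
By \eqref{eq:stable}, $x+y\ge\frac23(K+\mu)$. Hence $y\ge2/3$ and $\|v(x+y)^{-1}v\|\le C$. Since $v$ commutes with $x$, we may assume $0\le x\le2E_g$.

We use an exponential sum as in \cite{Beylkin}. Let $\delta'=\delta/(CE_g)$, $a=1/\ln(1/\delta')$ and $\tau_j=e^{ja}$. Poisson summation gives, uniformly in $z>0$,
\[
z\sum_{j\in\mathbb Z}a\tau_je^{-\tau_jz}=\sum_{k\in\mathbb Z}\Gamma(1+2\pi ik/a)\,z^{-2\pi ik/a}=1+O(\delta').
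\]
We set $z=x+y\ge2/3$ and drop the terms with $\tau_j\ge C\ln(1/\delta')$. In the terms with $2E_g\tau_j\le\delta'$ we replace $e^{-\tau_jx}$ by $1$, which merges them into a single term. Both steps cause a relative error $O(\delta')$. Up to $C\delta'$ in norm, we arrive at
\begin{equation}\label{eq:cm}
(J+vDv)^{-1}\approx\sum_je^{-\tau_jK_{\rm cm}}\otimes Y_j
\end{equation}
with $O(\ell^2)$ terms, one of which has $\tau_j=0$. The $Y_j$ are bounded operators in the relative coordinate, and the sum has norm at most $C$.

\emph{Expanding in the relative coordinate.} Let $f(\br)$ be normalized and lie in the subspace $K_{\rm rel}\le E$. In terms of ladder operators, $\partial_s=\frac12\omega_s^{1/2}(a_s-a_s^\dagger)$ with $\omega_s\le\eta$. Thus $\|\partial_sf\|\le(E+\eta)^{1/2}$, and $\partial_sf$ has energy at most $E+\eta$. The analogue of \eqref{eq:kernel} gives $\|f\|_\infty\le C(E+\eta)^{3/4}$. For $E=2E_g$ and a multi-index $\mathbf b$ of length $n\ge1$, iteration yields
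\[
\|\partial^{\mathbf b}f\|_\infty\le C\big[2(n+1)(E_g+\eta)\big]^{n/2+3/4}.
\]
Let $f_n$ be the Taylor polynomial of $f$ at $\br=0$ of degree $n-1$. We have $|f-f_n|\le(\sqrt3|\br|)^n\max_{|\mathbf b|=n}\|\partial^{\mathbf b}f\|_\infty/n!$ and $\int|\br|^{2n}|W|\le C\sigma^{2n+1}\Gamma(n+3/2)$. By Stirling's formula, there is an absolute constant $C_1$ with
\[
\|v(f-f_n)\|\le C\sigma^{-1}\big[C_1\sigma^2(E_g+\eta)\big]^{n/2+3/4}\le C\sigma(E_g+\eta)2^{-n}\le CE_g^{1/2}2^{-n},
\]
provided that $C_1\sigma^2(E_g+\eta)\le1/4$. We make this replacement in both outer factors $v$ of $T$. With $d_{\mathbf b}f=\partial^{\mathbf b}f|_{\br=0}$ and \eqref{eq:cm},
\begin{equation}
T\approx\sum_j\sum_{|\mathbf a|,|\mathbf b|<n}\frac{\langle\br^{\mathbf a}v,Y_j\,\br^{\mathbf b}v\rangle}{\mathbf a!\,\mathbf b!}\;d_{\mathbf a}^*\,e^{-\tau_jK_{\rm cm}}\,d_{\mathbf b}
\end{equation}
on the primitive basis. The error is at most $CE_g(\delta'+2^{-n})$, which is below $\delta$ for some $n=O(\ell)$. There are $O(\ell^2n^6)=O(\ell^8)$ terms, and each is a product over the three directions.

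\emph{Evaluation.} In direction $s$, the operator $d_b$ maps $\phi\otimes\tilde\phi$ to the centre-of-mass function
\[
2^{-b}\sum_{k=0}^b(-1)^k\binom bk(\partial^{b-k}\phi)(\partial^k\tilde\phi).
\]
It lies in the span of the lowest $2q_s$ centre-of-mass oscillator functions, in which $e^{-\tau_jK_{\rm cm}}$ is diagonal. Gauss--Hermite quadrature with $2q_s$ nodes is exact for all scalar products in this span. Each change between nodal values and expansion coefficients costs $O(q_s^2)$. A mean field, which involves three of the functions $\phi_j^{(s)}$, therefore costs $O(nq_s^2)$, and there are $m_s^3$ of them. The matrix elements follow from the mean fields with $O(m_s^4q_s)\le O(m_s^3q_s^2)$ operations. \qed

\end{document}
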